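# The Speed Limit of Discrete and Continuous-time Soft-Thresholding with Dynamic Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Iterative Soft-Thresholding Algorithm (ISTA) and the Locally Competitive Algorithm (LCA) can be run on streaming compressed measurements of a moving sparse signal. The tracking guarantees of Balavoine, Rozell and Romberg require a threshold so large that the error bound is at least the norm of the signal. In this paper, we determine exactly when the two algorithms track, for every underdetermined measurement matrix. There is a critical speed, given by the threshold times an explicit null space constant. Below it, the steady-state error is bounded independently of the signal energy, the initial state and the distance to the critical speed. At or above it, no such bound exists. Under a restricted isometry condition with constant $\delta$, we also determine the worst-case error of the LCA within a factor $\sqrt{1+\delta}/(1-\delta)$, and prove corresponding bounds for ISTA.

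## I. Introduction

Streaming sparse recovery asks for a running estimate of an $S$-sparse *target* $a^\dagger(t)\in\mathbb R^N$ from measurements $y(t)=\Phi a^\dagger(t)+\epsilon(t)$, where $\Phi$ is a nonzero $M\times N$ matrix, $M<N$, and $\epsilon$ is noise. For a static target, a standard estimator is

$$\arg\min_a\ \tfrac12\|y-\Phi a\|_2^2+\lambda\|a\|_1. \tag{1}$$

ISTA solves programs of this form in discrete time, and the LCA solves them in continuous time. Both can be fed new measurements before they have converged.

Balavoine, Rozell and Romberg [1] proved tracking bounds for this mode of operation. They assume the restricted isometry property (RIP) and an energy bound $\|a^\dagger(t)\|_2\le\beta$. Their hypotheses force $\lambda\sqrt q\ge\beta$, where $q$ bounds the number of active nodes, and their steady-state bounds are at least $\lambda\sqrt q$. These bounds therefore do not separate either algorithm from the estimate $a=0$.

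We remove the energy bound and give a condition that is both necessary and sufficient. Let the target move at speed at most $\mu$, and let the noise have norm at most $\sigma$. We define a constant $\kappa$ from the null space of $\Phi$, and show that the LCA with time constant $\tau$ has finite worst-case steady-state error $\mathcal E_{\rm LCA}$ if and only if

$$\tau\mu<\lambda\kappa .$$

The same law holds for ISTA with a stable step size, with $\tau$ replaced by the duration of one iteration. The transition is abrupt: the error stays uniformly bounded as the speed rises to the limit.

We then determine the size of the error. For RIP matrices with unit-norm columns, and a threshold that depends on the speed and noise but not on the energy,

$$\lambda\sqrt S+\sigma+\tau\mu\ \le\ \mathcal E_{\rm LCA}\ \le\ \frac{\lambda\sqrt S+\sqrt{1+\delta}\,\sigma+\tau\mu}{1-\delta}.$$

Section II reviews earlier work, Section III states the theorems, and Section IV evaluates them on examples. The proofs are in the appendices.

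## II. Background and Related work

We first recall the two algorithms and the guarantees of [1]. From here on, $\|\cdot\|$ is the Euclidean norm. The matrix $\Phi$ has the RIP with parameters $(j,\delta)$, where $0\le\delta<1$, if

$$(1-\delta)\|x\|^2\le\|\Phi x\|^2\le(1+\delta)\|x\|^2\quad\text{for all $j$-sparse }x. \tag{2}$$

When the RIP is assumed, we write $\bar\sigma=\sqrt{1+\delta}\,\sigma$. This is the quantity called $\sigma$ in [1].

### A. The Iterative Soft-Thresholding Algorithm

For $\lambda>0$, let $T_\lambda(u)_n=\operatorname{sign}(u_n)(|u_n|-\lambda)_+$. ISTA [2] with step size $\eta$ and streaming input is

$$u[l+1]=a[l]+\eta\Phi^T\big(y[l]-\Phi a[l]\big),\qquad a[l+1]=T_\lambda(u[l+1]). \tag{3}$$

Theorem 1 of [1] assumes the RIP with parameters $(S+2q,\delta)$, a condition on the initial state, and

$$\eta(1+\delta)\beta+\eta\bar\sigma\le(1-c)\lambda\sqrt q,\qquad c=|1-\eta|+\eta\delta<1 .$$

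Its steady-state bound is $(\lambda\sqrt q+\eta\bar\sigma)/(1-c)$ plus a lag term. Since $1-c\le\eta$, the hypothesis gives $\lambda\sqrt q\ge\beta$.

### B. The Locally Competitive Algorithm

The LCA [3] is the system

$$\tau\dot u=-u+(I-\Phi^T\Phi)a+\Phi^Ty(t),\qquad a=T_\lambda(u). \tag{4}$$

Theorem 2 of [1] assumes the RIP with parameters $(S+q,\delta)$, a condition on the initial state, and $\|\dot a^\dagger\|+\|a^\dagger\|/\tau\le\mu$. Its steady-state bound is $D'=(\lambda\sqrt q+\bar\sigma+\tau\mu)/(1-\delta)$. It requires $\delta D'+\beta+\bar\sigma\le\lambda\sqrt q$, where $\beta=\max\{\|a^\dagger(0)\|,\tau\mu\}$.

### C. Related work

One group of results concerns estimators that solve an optimization program for every frame. Charles, Balavoine and Rozell [4] adapt the method of [1] to such an estimator, and their theorem also assumes an energy bound.

A second group comes from time-varying optimization. Fosson [5] bounds the dynamic regret of online soft-thresholding and splitting methods for strongly convex objectives. Bounds on the distance to a moving optimizer or equilibrium typically use strong convexity or strong contraction [6], [7], which fail globally here because $M<N$. Without strong convexity, Kamijima, Marumo and Takeda [8] bound the gap in objective value. We know of no earlier necessary and sufficient condition for (3) or (4) to track.

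Finally, our proofs borrow from several sources.

- Controlling the active set through the $q$ largest entries of a vector is the device of [1, Lemma 4]. Yang et al. [9] use a similar count outside the true support, for static targets and decreasing thresholds. The first parts of Theorems 2 and 4 combine these ideas with the recursions of [1].
- Centorrino et al. show that networks such as (4) are nonexpansive in a weighted norm [10], and combine this with local contraction to get global convergence for static inputs [11]. The second parts of Theorems 2 and 4 apply that principle around a moving trajectory.
- The Lyapunov function behind Theorems 1 and 3 is in the spirit of the convex sets that Dupuis and Ishii [12] use for the Skorokhod problem. Related uniform bounds for polyhedral subgradient flows appear in [13].

Everything we need from these arguments is proved below.

## III. Tracking a time-varying input

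### A. Notations

Let $G=\Phi^T\Phi$, and let $L$ be its largest eigenvalue. The vector $w_J$ agrees with $w$ on the index set $J$ and is zero elsewhere. The set $\Delta_j(w)$ indexes $j$ entries of $w$ of largest magnitude, and

$$\|w\|_{(j)}=\|w_{\Delta_j(w)}\|=\max_{|J|\le j}\|w_J\|.$$

This is a norm, and $\sqrt{j/N}\,\|w\|\le\|w\|_{(j)}\le\|w\|$.

We write $u=a+\lambda z$. The relation $a=T_\lambda(u)$ is equivalent to $z\in\partial\|a\|_1$, that is, $|z_n|\le1$ for all $n$ and $z_n=\operatorname{sign}(a_n)$ when $a_n\ne0$.

The constant that sets the speed limit is

$$\kappa=\min_{v\in\ker\Phi,\ v\ne0}\ \frac{\|v_{\Delta^c}\|_1-\|v_\Delta\|_1}{\|v_\Delta\|},\qquad\Delta=\Delta_S(v). \tag{5}$$

The ratio is continuous and scale invariant, so the minimum is attained. By definition,

$$\|v_{J^c}\|_1-\|v_J\|_1\ge\kappa\|v\|_{(S)}\qquad\text{for }v\in\ker\Phi,\ |J|\le S. \tag{6}$$

The condition $\kappa>0$ is the null space property, which is equivalent to exact recovery of all $S$-sparse vectors by $\ell_1$-minimization [14, Ch. 4]. It holds under the RIP with parameters $(2S,\delta)$ for any $\delta<1/\sqrt2$ [15].

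The lower bounds use

$$\phi=\min\big\{\|\Phi s\|^2/S:\ s\in\{0,\pm1\}^N\text{ has exactly $S$ nonzero entries}\big\}.$$

If $\kappa>0$, then $\phi>0$. If the columns of $\Phi$ have unit norm, averaging over signs gives $\phi\le1$.

### B. Signal model

Fix $\mu>0$ and $\sigma\ge0$. An input is *admissible* if:

- $a^\dagger(t)$ is $S$-sparse for all $t\ge0$;
- $\|a^\dagger(t)-a^\dagger(t')\|\le\mu|t-t'|$ for all $t,t'\ge0$;
- $\epsilon$ is measurable and $\|\epsilon(t)\|\le\sigma$ for all $t\geq 0$.

The support may change, and the energy may be unbounded. The derivative of a Lipschitz function vanishes almost everywhere on its zero set, so $\dot a^\dagger(t)$ is $S$-sparse for almost every $t$. At those times,

$$|\langle v,\dot a^\dagger(t)\rangle|\le\mu\|v\|_{(S)}\qquad\text{for all }v. \tag{7}$$

As in [1], an ISTA iteration takes time $dl$, and a measurement arrives every $P$ iterations, so the sampling period is $T_s=P\,dl$. For $l=kP+i$ with $0\le i<P$, we set $a^\dagger[l]=a^\dagger(kT_s)$, and likewise for $\epsilon[l]$ and $y[l]$. Successive samples differ by at most $\mu T_s$. (The bound on this jump is written $\mu\,dl$ in [1].)

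The worst-case steady-state errors are

$$\mathcal E_{\rm ISTA}=\sup\,\limsup_{l\to\infty}\|a[l+1]-a^\dagger[l]\|,\qquad\mathcal E_{\rm LCA}=\sup\,\limsup_{t\to\infty}\|a(t)-a^\dagger(t)\|,$$

where the suprema run over all admissible inputs and all initial states.

### C. Tracking abilities of ISTA

The first theorem needs no RIP or other condition on $\Phi$.

**Theorem 1.** *Let $0<\eta<2/L$. Then $\mathcal E_{\rm ISTA}<\infty$ if and only if $\mu\,dl<\lambda\kappa$. More precisely:*

1. *If $\mu\,dl\le\lambda\kappa$, put $g=\sqrt{S/N}\,(\lambda\kappa-\mu\,dl)$. For every admissible input, every $a[0]$ and every $l\ge0$,*
$$\|a[l+1]-a^\dagger[l]\|\le C_0(\lambda+\sigma)+\big(3\|a[0]-a^\dagger[0]\|-gl/2\big)_+, \tag{8}$$
*where $C_0$ depends only on $\Phi,S,\eta,P$.*

2. *If $\mu\,dl=\lambda\kappa$, then $\mathcal E_{\rm ISTA}=\infty$.*

3. *If $\mu\,dl>\lambda\kappa$, there is $C_1>0$ with the following property. For every large enough $\beta$, some noise-free periodic admissible target of norm at most $\beta$ gives $\limsup_l\|a[l+1]-a^\dagger[l]\|\ge C_1\beta$ from every initial state.*

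4. *If $\mu\,dl<\lambda\kappa$, then*
$$\mathcal E_{\rm ISTA}\ge\frac{\lambda\sqrt S}{\eta\phi}+\frac{\sigma}{\sqrt\phi}. \tag{9}$$
*When $P=1$, the term $\big(\frac1{\eta\phi}-1\big)\mu\,dl$ may be added to the right side.*

The proof is in Appendix C. Below the limit, the transient in (8) vanishes after finitely many iterations, and the remaining term does not depend on $\mu$. At the limit, each trajectory has bounded error, but an arbitrarily large initial error can persist forever. Above it, an error proportional to the norm of the target is unavoidable. The restriction on $\eta$ is also needed: for $\eta>2/L$, ISTA diverges from some initial states.

The constant $C_0$ from the proof can be exponential in the dimension of the null space. The next theorem gives dimension-free constants under the RIP. Put

$$\Lambda=\lambda(\sqrt S+\sqrt q),\qquad\omega[l]=\|u[l+1]-a^\dagger[l]\|_{(q)}+\lambda\sqrt S .$$

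**Theorem 2.** *Let $\Phi$ have the RIP with parameters $(S+2q,\delta)$ for an integer $q\ge S$, and let $0<\eta<2/(1+\delta)$. Define*

$$c=|1-\eta|+\eta\delta<1,\qquad V=\frac{\lambda\sqrt S+\eta\bar\sigma}{1-c},\qquad W=V+\frac{c}{1-c^P}\,\mu T_s .$$

*Assume $W<\Lambda$. For every admissible input:*

1. *If $\omega[0]<\Lambda$, then for all $l=kP+i$ the output $a[l+1]$ has at most $q$ nonzero entries outside the support of $a^\dagger[l]$, and*
$$\|a[l+1]-a^\dagger[l]\|\le\omega[l]\le c^l(\omega[0]-W)+\frac{c^{i+1}}{1-c^P}\,\mu T_s+V. \tag{10}$$

2. *If also $\eta<2/L$, then from every $a[0]$ there is an integer*
$$0\le k\le\frac{2q\,\|a[0]-a^\dagger[0]\|^2}{(1-\delta)(\Lambda-W)^2\min\{1,\eta(2-\eta L)\}}$$
*with $\omega[kP]<\Lambda$, and part 1 applies from iteration $kP$ on. In particular, $\mathcal E_{\rm ISTA}\le W$.*

The proof is in Appendix D. Part 1 keeps the RIP order, step sizes and rate of [1, Theorem 1]. The bias $\lambda\sqrt q$ becomes $\lambda\sqrt S$, and the condition involving $\beta$ is replaced by $W<\Lambda$. Neither condition implies the other, but the new one lets $\lambda$ scale with the noise and speed alone. Here $q$ counts false active nodes rather than all active nodes.

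Suppose in part 2 that $P=1$, $\eta\le1$ and the columns have unit norm. Then $1-c=\eta(1-\delta)$, and the two theorems give

$$\frac{\lambda\sqrt S+\eta\sigma+\mu\,dl}{\eta}\ \le\ \mathcal E_{\rm ISTA}+\mu\,dl\ \le\ \frac{\lambda\sqrt S+\eta\bar\sigma+\mu\,dl}{\eta(1-\delta)} .$$

Theorem 1 also limits the benefit of extra iterations. A finite error requires $\kappa>0$ and $\lambda>\mu T_s/(P\kappa)$, so (9) gives $\mathcal E_{\rm ISTA}\ge\sqrt S\,\mu T_s/(\eta\phi\kappa P)$. For fixed $T_s$ and $\eta$, no choice of constant threshold makes the worst-case error decay faster than $1/P$.

### D. Tracking abilities of the LCA

The continuous-time system obeys the same law, with $\tau$ in place of $dl$.

**Theorem 3.** *We have $\mathcal E_{\rm LCA}<\infty$ if and only if $\tau\mu<\lambda\kappa$. More precisely:*

1. *If $\tau\mu\le\lambda\kappa$, put $g=\sqrt{S/N}\,(\lambda\kappa-\tau\mu)$. For every admissible input, every $u(0)$ and every $t\ge0$,*
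$$\|a(t)-a^\dagger(t)\|\le C_2(\lambda+\sigma)+\big(3\|u(0)-a^\dagger(0)\|-gt/\tau\big)_+, \tag{11}$$
*where $C_2$ depends only on $\Phi$ and $S$.*

2. *If $\tau\mu=\lambda\kappa$, then $\mathcal E_{\rm LCA}=\infty$.*

3. *If $\tau\mu>\lambda\kappa$, there is $C_3>0$ with the following property. For every large enough $\beta$, some noise-free periodic admissible target of norm at most $\beta$ gives $\limsup_t\|a(t)-a^\dagger(t)\|\ge C_3\beta$ from every initial state.*

4. *If $\tau\mu<\lambda\kappa$, then*
$$\mathcal E_{\rm LCA}\ge\frac{\lambda\sqrt S+\tau\mu}{\phi}+\frac{\sigma}{\sqrt\phi}. \tag{12}$$

For the RIP version, put $\omega(t)=\|u(t)-a^\dagger(t)\|_{(q)}+\lambda\sqrt S$.

**Theorem 4.** *Let $\Phi$ have the RIP with parameters $(S+q,\delta)$ for an integer $q\ge S$. Define*

$$D=\frac{\lambda\sqrt S+\bar\sigma+\tau\mu}{1-\delta},$$

*and assume $D<\Lambda$, or equivalently*

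$$\bar\sigma+\tau\mu<\lambda\big((1-\delta)\sqrt q-\delta\sqrt S\big). \tag{13}$$

*For every admissible input:*

1. *If $\omega(0)<\Lambda$, then for all $t\ge0$ the output $a(t)$ has at most $q$ nonzero entries outside the support of $a^\dagger(t)$, and*
$$\|a(t)-a^\dagger(t)\|\le\omega(t)\le D+e^{-(1-\delta)t/\tau}(\omega(0)-D). \tag{14}$$

2. *From every $u(0)$ there is a time*
$$0\le t_1\le\frac{\tau q(1+L)\|u(0)-a^\dagger(0)\|^2}{(1-\delta)(\Lambda-D)^2}$$
*with $\omega(t_1)<\Lambda$, and part 1 applies from $t_1$ on. In particular, $\mathcal E_{\rm LCA}\le D$.*

These theorems are proved in Appendices E and F. For unit-norm columns, (12) and Theorem 4 give the two-sided estimate of the introduction.

When $u(0)=0$, $q>S$ and $\delta>0$, the hypotheses of [1, Theorem 2] imply those of Theorem 4, including $\omega(0)<\Lambda$. Indeed, $D<D'$ gives $\delta D+\tau\mu+\bar\sigma<\lambda\sqrt q$, which is $D<\Lambda$, and $\|a^\dagger(0)\|\le\beta<\lambda\sqrt q$.

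Condition (13) allows much smaller thresholds. With $q=S$ and $\delta<1/2$, any $\lambda$ with $\lambda\sqrt S>(\bar\sigma+\tau\mu)/(1-2\delta)$ gives a steady-state error below $2\lambda\sqrt S$, however large the target is.

## IV. Examples

### A. Explicit matrices

If $\ker\Phi$ is spanned by the all-ones vector, then $\kappa=(N-2S)/\sqrt S$. For three unit columns at angles of $120^\circ$ in the plane and $S=1$, the LCA therefore tracks exactly when $\tau\mu<\lambda$.

The factor $1/(1-\delta)$ in Theorem 4 cannot be lowered. Let $S\ge2$ and $\Phi=\operatorname{diag}(\Phi_1,\Phi_2)$, where $\Phi_2$ is an underdetermined matrix with the RIP $(S+q,\delta)$. Let $\Phi_1$ be $S\times S$, with a Gram matrix that has unit diagonal and off-diagonal entries $-\delta/(S-1)$. Its eigenvalues are $1-\delta$, on the all-ones vector, and $1+\delta/(S-1)$. Thus $\Phi$ has the RIP $(S+q,\delta)$ and $\phi=1-\delta$. If $\sigma=0$ and (13) holds, then $\mathcal E_{\rm LCA}=D$ exactly.

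### B. Gaussian matrices

Let $\Phi$ have independent $\mathcal N(0,1/M)$ entries. For absolute constants $C_4,C_5>0$, the RIP $(j,\delta)$ holds with probability at least $1-2e^{-C_4\delta^2M}$ when $M\ge C_5\delta^{-2}j\log(eN/j)$ [14, Ch. 9].

If $S\log(eN/S)=o(M)$, we may therefore take $q/S\to\infty$ and $\delta\to0$. Let $\lambda$ decrease to the bound in (13), and use (12) with $\phi\le1+\delta$. With probability tending to one,

$$\inf_{\lambda>0}\mathcal E_{\rm LCA}=(1+o(1))(\sigma+\tau\mu).$$

The speed limit of these matrices is also close to the best possible. Theorems 3 and 4 with $\sigma=0$ imply $\kappa\ge(1-\delta)\sqrt q-\delta\sqrt S$ whenever the right side is positive. Taking $\delta=1/4$ shows that, with high probability, $\kappa$ is at least a constant times $\sqrt{M/\log(eN/M)}$ for $S$ up to a small multiple of $M/\log(eN/M)$.

In the other direction, every matrix with $N\ge2M$ has $\kappa<\sqrt{2M}$. The projector onto $\ker\Phi$ has a diagonal entry $\pi\ge1-M/N$, say in position $n$. Its $n$-th column $v$ has $v_n=\pi$ and $\sum_{j\ne n}v_j^2=\pi(1-\pi)$. If $\kappa>0$, then (6) with $J=\{n\}$ and the Cauchy–Schwarz inequality give

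$$\kappa+1\le\sqrt{(N-1)(1-\pi)/\pi}\le\sqrt{2M}.$$

## V. Conclusions

ISTA and the LCA track all sparse targets of a given speed exactly when the distance travelled per iteration, or per time constant, is less than $\lambda\kappa$. The energy of the target plays no role. Under the RIP, the worst-case LCA error is close to the sum of the threshold bias, the noise and the lag.

The lower bounds concern these two algorithms with a constant threshold, not all causal estimators. We have not optimized the entry times in Theorems 2 and 4, and the best constants $C_0$ and $C_2$ for general matrices remain open.

## Appendix A. Differential Equations

The right side of (4) is globally Lipschitz in $u$, and measurable and locally bounded in $t$. Hence (4) has a unique locally Lipschitz solution on $[0,\infty)$, which satisfies the equation almost everywhere. We use the following standard chain rule.

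**Lemma 1.** *Let $F:\mathbb R^N\to\mathbb R$ be convex and let $w(t)$ be locally Lipschitz. Then $F(w(t))$ is locally Lipschitz. For almost every $t$, its derivative equals $\langle p,\dot w(t)\rangle$ for every subgradient $p$ of $F$ at $w(t)$.*

*Proof.* Finite convex functions are locally Lipschitz. Take $t>0$ at which $w$ and $F\circ w$ are differentiable. The function $t'\mapsto F(w(t'))-\langle p,w(t')\rangle$ is minimized at $t$, so its derivative vanishes there. ∎

## Appendix B. Lemmas

The first lemma is the main step. It builds a Lyapunov function with a subgradient that lies in the null space and agrees in sign with the error wherever it is nonzero. Let $Q$ be the orthogonal projector onto $(\ker\Phi)^\perp$.

**Lemma 2.** *There is a constant $K$, depending only on $\ker\Phi$, with the following property. For each $r>0$ there is a convex function $\Psi$ with $0\le\Psi(w)\le\|w\|^2$ such that, whenever $\|Qw\|\le r$,*

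$$\|w\|\le Kr+\sqrt{\Psi(w)}, \tag{15}$$

*and some $v\in\ker\Phi$ satisfies:*

- *(a) $2v$ is a subgradient of $\Psi$ at $w$;*
- *(b) $\|v\|^2\ge\Psi(w)$;*
- *(c) if $v_n\ne0$, then $|v_n|\ge2r$ and $\operatorname{sign}(v_n)\,w_n\ge r$.*

*Proof.* Consider the finitely many subspaces $F=\{v\in\ker\Phi:v_J=0\}$, for $J\subseteq\{1,\dots,N\}$, with orthogonal projectors $\Pi_F$. Let $m=\dim\ker\Phi$. Let $\alpha>0$ be the smallest nonzero value of $\|\Pi_F\mathbf e_n\|$ over these subspaces and the coordinate vectors $\mathbf e_n$. Set

$$A=1+4/\alpha^2,\qquad\theta_j=r^2A^j,\qquad K=A^{m/2},$$

$$\Psi(w)=\max_F\big\{\|\Pi_Fw\|^2+\theta_{m-\dim F}\big\}-\theta_m .$$

This function is convex. The choice $F=\{0\}$ shows $\Psi\ge0$, and $\theta_j\le\theta_m$ for $j\le m$ shows $\Psi(w)\le\|w\|^2$.

Suppose $\|Qw\|\le r$. Take a maximizing $F$, and put $j=m-\dim F$ and $v=\Pi_Fw$. The gradient at $w$ of the maximizing term is $2v$, which gives (a). The identity $\Psi(w)=\|v\|^2+\theta_j-\theta_m$ gives (b).

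Comparing $F$ with the whole null space yields

$$\|w\|^2\le\|\Pi_{\ker\Phi}w\|^2+\theta_0\le\|v\|^2+\theta_j=\Psi(w)+K^2r^2 .$$

This proves (15). It also shows that $\|w-v\|^2=\|w\|^2-\|v\|^2\le\theta_j$.

Now let $v_n\ne0$, and put $f=\Pi_F\mathbf e_n$. Since $\langle w,f\rangle=v_n$, we have $f\ne0$ and so $\|f\|\ge\alpha$. The subspace $F'=\{x\in F:x_n=0\}$ belongs to the family and is the orthogonal complement of $f$ in $F$. Therefore

$$\|\Pi_{F'}w\|^2=\|v\|^2-v_n^2/\|f\|^2 .$$

Comparing $F$ with $F'$ gives $v_n^2\ge\alpha^2(\theta_{j+1}-\theta_j)=4\theta_j$. Since $|w_n-v_n|\le\sqrt{\theta_j}$ and $\theta_j\ge r^2$, (c) follows. ∎

We use this lemma together with a consequence of (6). Let $v\in\ker\Phi$ and $z\in[-1,1]^N$. If $z_n=\operatorname{sign}(v_n)$ at all but at most $S$ indices of the support of $v$, then

$$\langle v,z\rangle\ge\kappa\|v\|_{(S)}. \tag{16}$$

The next lemma produces trajectories that follow a ramp at a constant offset. Let $s$ attain the minimum defining $\phi$, let $J$ be its support, and put $\hat s=s/\sqrt S$.

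**Lemma 3.** *Let $\eta>0$ and $0\le d<\lambda\kappa$. There are vectors $f,z$ such that $z\in\partial\|\cdot\|_1(\rho\hat s+f)$ for all large $\rho$, and*

$$\eta Gf+\lambda z+d\hat s=0,\qquad-\langle\hat s,f\rangle\ge\frac{\lambda\sqrt S+d}{\eta\phi}.$$

*Proof.* Put $B=\lambda\sqrt S+d$ and consider the convex function

$$f\mapsto\tfrac\eta2\|\Phi f\|^2+B\langle\hat s,f\rangle+\lambda\|f_{J^c}\|_1 .$$

The sum of the last two terms is Lipschitz, and by (6) it is at least $(\lambda\kappa-d)\|f\|_{(S)}$ on $\ker\Phi$. The first term grows quadratically in $\|Qf\|$. The function is therefore coercive and has a minimizer $f$.

The optimality condition is $\eta Gf+B\hat s+\lambda z_{J^c}=0$, with $z_n\in\partial|f_n|$ for $n\notin J$. Setting $z_J=s$ gives the stated equation. For large $\rho$, the vector $\rho\hat s+f$ has signs $s$ on $J$, so $z$ is a subgradient there.

Pairing the optimality condition with $\hat s$ gives $\eta\langle\Phi\hat s,\Phi f\rangle=-B$, so $\eta\|\Phi f\|\ge B/\sqrt\phi$. Pairing it with $f$ gives

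$$-B\langle\hat s,f\rangle=\eta\|\Phi f\|^2+\lambda\|f_{J^c}\|_1\ge B^2/(\eta\phi).\qquad∎$$

The last two lemmas serve the RIP theorems. In both, $x$ is $S$-sparse with support $\Gamma$, and $q\ge S$.

**Lemma 4.** *Let $w=u-x$ satisfy $\|w\|_{(q)}\le\lambda\sqrt q$. Then $e=T_\lambda(u)-x$ is supported on $\Gamma\cup\Delta_q(w)$, and $\|e\|\le\|w\|_{(q)}+\lambda\sqrt S$.*

*Proof.* Outside $\Delta_q(w)$ we have $|w_n|\le\|w\|_{(q)}/\sqrt q\le\lambda$. Outside $\Gamma$ we have $|e_n|=(|w_n|-\lambda)_+$. These two facts give the support claim. On $\Gamma$ we have $|e_n|\le|w_n|+\lambda$, so

$$\|e\|^2\le\sum_{n\in\Gamma}(|w_n|+\lambda)^2+\sum_{n\notin\Gamma}(|w_n|-\lambda)_+^2 .$$

The function $t\mapsto(t+\lambda)^2-(t-\lambda)_+^2$ is positive and increasing on $[0,\infty)$. Hence the right side does not decrease when $\Gamma$ is replaced by $\Delta_S(w)$, which we choose inside $\Delta_q(w)$. After this replacement, only indices in $\Delta_q(w)$ contribute, and the triangle inequality bounds the sum by $(\|w\|_{(q)}+\lambda\sqrt S)^2$. ∎

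**Lemma 5.** *Given $u,u'$, put $\xi=u-u'$ and $p=T_\lambda(u)-T_\lambda(u')$. Then $\langle p,\xi-p\rangle\ge0$. Suppose in addition that $\Phi$ has the RIP $(S+q,\delta)$ and that, for some $\gamma>0$,*

$$\|u'-x\|_{(q)}\le(\lambda-\gamma)\sqrt q,\qquad\|u-x\|_{(q)}\ge\lambda\sqrt q .$$

*Then $\|\xi-p\|^2+\|\Phi p\|^2\ge(1-\delta)\gamma^2/2$.*

*Proof.* We have $\xi-p=\lambda(z-z')$, so the first claim is the monotonicity of $\partial\|\cdot\|_1$.

For the second claim, we may assume $\|\xi-p\|<\gamma$. Outside $\Gamma\cup\Delta_q(u'-x)$ we have $\lambda|z'_n|=|u'_n|\le\lambda-\gamma$. At these indices $|z_n|<1$, and so both outputs vanish. Thus $p$ is $(S+q)$-sparse, and

$$\|\xi-p\|^2+\|\Phi p\|^2\ge(1-\delta)\big(\|\xi-p\|^2+\|p\|^2\big)\ge\tfrac12(1-\delta)\|\xi\|^2 .$$

Finally, $\|\xi\|\ge\|\xi\|_{(q)}\ge\gamma\sqrt q\ge\gamma$. ∎

## Appendix C. Proof of Theorem 1

We compare the iterate with the target at the current time, rather than with the held sample. Put

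$$w[l]=a[l]-a^\dagger(l\,dl),\qquad h[l]=a^\dagger((l+1)dl)-a^\dagger(l\,dl).$$

The error $a[l+1]-a^\dagger[l]$ differs from $w[l+1]$ by at most $P\mu\,dl$ in norm. From (3),

$$w[l+1]=(I-\eta G)w[l]+\nu[l], \tag{17}$$

$$\nu[l]=\eta G\big(a^\dagger[l]-a^\dagger(l\,dl)\big)+\eta\Phi^T\epsilon[l]-\lambda z[l+1]-h[l].$$

For $v\in\ker\Phi$, this gives

$$\langle v,w[l+1]-w[l]\rangle=-\lambda\langle v,z[l+1]\rangle-\langle v,h[l]\rangle. \tag{18}$$

The sequence $\nu$ is bounded independently of the initial state. If $\eta>2/L$, a large initial component along the top eigenvector of $G$ therefore grows geometrically, as claimed after the theorem. From now on, $\eta<2/L$.

**Part 1.** We first control the distance to the null space. Since $\mu\,dl\le\lambda\kappa$,

$$\|\nu[l]\|\le b:=\eta LP\lambda\kappa+\eta\sqrt L\,\sigma+\lambda\sqrt N+\lambda\kappa .$$

Let $\zeta<1$ be the norm of $I-\eta G$ on $(\ker\Phi)^\perp$. Put $r=2b/(1-\zeta)$, $E=\|w[0]\|$ and $l_0=\lfloor E/b\rfloor$. Note that $g\le b\le r$. By (17),

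$$\|w[l]\|\le E+lb,\qquad\|Qw[l]\|\le\zeta^lE+r/2 .$$

Since $(l_0+1)\zeta^{l_0}\le1/(1-\zeta)$ and $E\le(l_0+1)b$, we have $\zeta^{l_0}E\le r/2$. Hence $\|w[l]\|\le2E$ for $l\le l_0$, and $\|Qw[l]\|\le r$ for $l\ge l_0$.

Next, take $\Psi$ from Lemma 2 and put $U_l=\sqrt{\Psi(w[l])}$. For $l\ge l_0$, let $v$ be the vector that the lemma assigns to $w[l+1]$. Outside the support of $a^\dagger((l+1)dl)$, we have $w_n[l+1]=a_n[l+1]$. At such indices, (c) gives $z_n[l+1]=\operatorname{sign}(v_n)$ whenever $v_n\ne0$. Thus (16) applies. Using (a), (18) and the integral of (7),

$$U_l^2\ge U_{l+1}^2+2(\lambda\kappa-\mu\,dl)\|v\|_{(S)}\ge U_{l+1}^2+2g\|v\| .$$

If $U_{l+1}>0$, then (b) and (c) give $\|v\|\ge U_{l+1}$ and $\|v\|\ge2r\ge g$. In that case,

$$U_l^2\ge U_{l+1}^2+gU_{l+1}+g^2\ge(U_{l+1}+g/2)^2 .$$

In all cases, $U_{l+1}\le(U_l-g/2)_+$. Since $U_{l_0}\le2E$ and $gl_0\le E$, (15) yields

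$$\|w[l]\|\le Kr+(3E-gl/2)_+ \tag{19}$$

for $l\ge l_0$. The same bound holds for $l\le l_0$, because there $\|w[l]\|\le2E$. Finally, $Kr+P\lambda\kappa\le C_0(\lambda+\sigma)$ for a constant depending only on $\Phi,S,\eta,P$. This proves (8).

**Parts 2 and 3.** Let $v$ be a unit vector attaining (5), and let $J$ be the set of indices in $\Delta_S(v)$ at which $v$ is nonzero. Put

$$\hat v=v_J/\|v_J\|,\qquad m_0=\min_{n\in J}|\hat v_n|>0 .$$

Take $\epsilon=0$ and $a^\dagger(t)=-\rho(t)\hat v$, with $\rho>0$.

Suppose that $\dot\rho=\mu$ on $(l\,dl,(l+1)dl)$ and that $\|w[l+1]\|<m_0\,\rho((l+1)dl)$. Then $z_n[l+1]=-\operatorname{sign}(v_n)$ on $J$, so $\langle v,z[l+1]\rangle\le\kappa\|v_J\|$. By (18),

$$\langle v,w[l+1]-w[l]\rangle\ge(\mu\,dl-\lambda\kappa)\|v_J\| . \tag{20}$$

For part 2, fix any $E>0$. Take $w[0]=Ev$ and $\rho(t)=\rho_0+\mu t$, with $m_0\rho_0>Kr+3E$. By (19), inequality (20) applies at every step. Hence $\|w[l]\|\ge\langle v,w[l]\rangle\ge E$ for all $l$. Since $E$ is arbitrary, $\mathcal E_{\rm ISTA}=\infty$.

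For part 3, let $\rho$ be a triangular wave between $\beta/2$ and $\beta$ with slopes $\pm\mu$. If $\beta\ge8\mu\,dl$, each rising edge contains at least $\beta/(4\mu\,dl)$ consecutive full steps. On each such edge, either $\|w[l]\|\ge m_0\beta/2$ at some iterate, or (20) applies at all these steps. In the second case, $\|w\|$ is at least half the total increase of $\langle v,w\rangle$ at the first or last iterate. Therefore, from every initial state,

$$\limsup_l\|w[l]\|\ge\beta\min\Big\{\frac{m_0}2,\ \frac{\|v_J\|}{8}\Big(1-\frac{\lambda\kappa}{\mu\,dl}\Big)\Big\}.$$

Subtracting $P\mu\,dl$ proves the claim for large $\beta$.

**Part 4.** Take $d=0$ for general $P$, or $d=\mu\,dl$ when $P=1$. Let $f,z$ be given by Lemma 3. For large $\rho_0$, put

$$x(t)=(\rho_0+td/dl)\,\hat s,\qquad a^\dagger=x+\frac{\sigma}{\sqrt\phi}\,\hat s,\qquad\epsilon=-\frac{\sigma}{\sqrt\phi}\,\Phi\hat s . \tag{21}$$

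This input is admissible, and $y[l]=\Phi x(l\,dl)$. The sequence $a[l]=x(l\,dl)+f$ solves (3), because

$$a[l]-\eta Gf=a[l+1]+\lambda z,\qquad z\in\partial\|a[l+1]\|_1 .$$

Its error is the constant vector $f+(d-\sigma/\sqrt\phi)\hat s$. The inner product of this vector with $-\hat s$ is at least $(\lambda\sqrt S+d)/(\eta\phi)-d+\sigma/\sqrt\phi$. This proves both lower bounds. ∎

## Appendix D. Proof of Theorem 2

**Part 1.** By (2), every principal submatrix of $I-\eta G$ of size at most $S+2q$ has norm at most $c$. Hence

$$\|(I-\eta G)f\|_{(q)}\le c\|f\|\quad\text{for all $(S+q)$-sparse }f .$$

The RIP also gives $\|\Phi^T\epsilon\|_{(q)}\le\bar\sigma$.

Let $B_l$ be the right side of (10). Then $B_0=\omega[0]$ and $B_l\le\max\{\omega[0],W\}<\Lambda$. Assume inductively that $\omega[l]\le B_l$. By Lemma 4, $e=a[l+1]-a^\dagger[l]$ has at most $q$ nonzero entries outside the support of $a^\dagger[l]$, and $\|e\|\le\omega[l]$.

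The jump $\chi=a^\dagger[l+1]-a^\dagger[l]$ is $2S$-sparse, hence $(S+q)$-sparse. We have

$$u[l+2]-a^\dagger[l+1]=(I-\eta G)e-(I-\eta G)\chi+\eta\Phi^T\epsilon[l+1].$$

Bounding the three terms separately gives

$$\omega[l+1]\le cB_l+c\|\chi\|+(1-c)V .$$

If $i<P-1$, then $\chi=0$ and the right side equals $B_{l+1}$. If $i=P-1$, then $\|\chi\|\le\mu T_s$, and the identity $\frac{c^{P+1}}{1-c^P}+c=\frac c{1-c^P}$ shows that the right side is at most $B_{l+1}$. This completes the induction.

**Part 2.** Run a second copy of ISTA on the same input, starting from $a'[0]=a^\dagger[0]$. It has $\omega'[0]\le\eta\bar\sigma+\lambda\sqrt S\le W$, so $\omega'[l]\le W$ for all $l$ by part 1.

Put $\xi=u-u'$ and $p=a-a'$. Then $\xi[l+1]=(I-\eta G)p[l]$, and the first claim of Lemma 5 gives

$$\|p[l+1]\|^2+\|\xi[l+1]-p[l+1]\|^2\le\|\xi[l+1]\|^2\le\|p[l]\|^2-\eta(2-\eta L)\|\Phi p[l]\|^2 .$$

Summing over $l$,

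$$\min\{1,\eta(2-\eta L)\}\sum_{l\ge1}\Big(\|\xi[l]-p[l]\|^2+\|\Phi p[l]\|^2\Big)\le\|a[0]-a^\dagger[0]\|^2 .$$

Whenever $\omega[l]\ge\Lambda$, Lemma 5 applies with $x=a^\dagger[l]$ and $\gamma=(\Lambda-W)/\sqrt q$. The term with index $l+1$ is then at least $(1-\delta)\gamma^2/2$. The number of such $l$ is therefore at most the bound $k_0$ stated in part 2. One of the indices $0,P,\dots,\lfloor k_0\rfloor P$ must have $\omega<\Lambda$. ∎

## Appendix E. Proof of Theorem 3

Put $w=u-a^\dagger$. The output error $a-a^\dagger=w-\lambda z$ differs from $w$ by at most $\lambda\sqrt N$ in norm. From (4), almost everywhere,

$$\tau\dot w=-Gw+\nu,\qquad\nu=\lambda(G-I)z+\Phi^T\epsilon-\tau\dot a^\dagger .$$

For $v\in\ker\Phi$, this gives

$$\tau\langle v,\dot w\rangle=-\lambda\langle v,z\rangle-\tau\langle v,\dot a^\dagger\rangle. \tag{22}$$

**Part 1.** We have $\|\nu\|\le b:=(1+L)\lambda\sqrt N+\sqrt L\,\sigma+\lambda\kappa$, and $g\le b$. Let $\ell$ be the smallest nonzero eigenvalue of $G$. Put $r=2b/\ell$, $E=\|w(0)\|$ and $t_0=\tau E/b$, and note that $r>\lambda$. Variation of constants gives

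$$\|w(t)\|\le E+bt/\tau,\qquad\|Qw(t)\|\le e^{-\ell t/\tau}E+r/2 .$$

Since $Ee^{-\ell E/b}\le b/\ell$, we get $\|w(t)\|\le2E$ for $t\le t_0$, and $\|Qw(t)\|\le r$ for $t\ge t_0$.

For $t\ge t_0$, let $v$ be the vector that Lemma 2 assigns to $w(t)$. Outside the support of $a^\dagger(t)$, we have $u_n=w_n$. Since $r>\lambda$, (c) gives $z_n=\operatorname{sign}(v_n)$ at those indices whenever $v_n\ne0$. By Lemma 1, (22), (16), (7) and (b), almost everywhere,

$$\tau\frac{d}{dt}\Psi(w)\le-2(\lambda\kappa-\tau\mu)\|v\|_{(S)}\le-2g\sqrt{\Psi(w)} .$$

Thus $\sqrt{\Psi(w)}$ is nonincreasing, and it falls at rate at least $g/\tau$ while it is positive. It is at most $2E$ at $t_0$, and $gt_0/\tau\le E$. With (15) and the bound for $t\le t_0$, we obtain

$$\|w(t)\|\le Kr+(3E-gt/\tau)_+\qquad\text{for all }t\ge0. \tag{23}$$

Adding $\lambda\sqrt N$ proves (11).

**Parts 2 and 3.** Take $v,J,\hat v,m_0$ as in parts 2 and 3 of Appendix C, with $a^\dagger=-\rho\hat v$ and $\epsilon=0$. When $\dot\rho=\mu$ and $\|w\|+\lambda<m_0\rho$, we have $z_n=-\operatorname{sign}(v_n)$ on $J$. Then (22) gives

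$$\tau\langle v,\dot w\rangle\ge(\tau\mu-\lambda\kappa)\|v_J\| . \tag{24}$$

For part 2, take $w(0)=Ev$ and $\rho=\rho_0+\mu t$, with $m_0\rho_0>Kr+3E+\lambda$. By (23) and (24), $\|w(t)\|\ge E$ for all $t$, and $E$ is arbitrary.

For part 3, use the triangular wave between $\beta/2$ and $\beta$. Each rising edge lasts $\beta/(2\mu)$. On that edge, either $\|w\|\ge m_0\beta/2-\lambda$ at some time, or (24) holds almost everywhere. Hence

$$\limsup_t\|w(t)\|\ge\min\Big\{\frac{m_0\beta}2-\lambda,\ \frac{\beta\|v_J\|}{4}\Big(1-\frac{\lambda\kappa}{\tau\mu}\Big)\Big\}.$$

Subtracting $\lambda\sqrt N$ proves the claim for large $\beta$.

**Part 4.** Apply Lemma 3 with $\eta=1$ and $d=\tau\mu$. Put $x(t)=(\rho_0+\mu t)\hat s$ for large $\rho_0$, and define $a^\dagger$ and $\epsilon$ from $x$ as in (21). The state $u=x+f+\lambda z$ has output $a=x+f$. It solves (4), because $\tau\dot u=d\hat s=-\lambda z-Gf$. The error is the constant vector $f-\sigma\hat s/\sqrt\phi$, and pairing it with $-\hat s$ gives (12). ∎

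## Appendix F. Proof of Theorem 4

**Part 1.** With $w=u-a^\dagger$ and $e=a-a^\dagger$, equation (4) reads

$$\tau\dot w=-w+(I-G)e+\Phi^T\epsilon-\tau\dot a^\dagger .$$

While $\omega(t)\le\Lambda$, Lemma 4 shows that $\|e\|\le\omega$ and that $e$ is supported on the union of $\Delta_q(w)$ and the support of $a^\dagger$. This union has at most $S+q$ indices.

Choose a unit vector $f$, supported on $\Delta_q(w)$, with $\langle f,w\rangle=\|w\|_{(q)}$. It is a subgradient of $\|\cdot\|_{(q)}$ at $w$. The RIP gives $\langle f,(I-G)e\rangle\le\delta\|e\|$ and $\langle f,\Phi^T\epsilon\rangle\le\bar\sigma$. By Lemma 1, for almost every such $t$,

$$\tau\dot\omega\le-(\omega-\lambda\sqrt S)+\delta\omega+\bar\sigma+\tau\mu=-(1-\delta)(\omega-D).$$

Integration proves (14) up to the first time at which $\omega=\Lambda$. The right side of (14) is at most $\max\{\omega(0),D\}<\Lambda$, so by continuity there is no such time. Lemma 4 gives the support claim.

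**Part 2.** Let $u'$ solve (4) on the same input, with $u'(0)=a^\dagger(0)$. Then $\omega'(0)=\lambda\sqrt S\le D$, so $\omega'(t)\le D$ for all $t$ by part 1.

Put $\xi=u-u'$, $p=a-a'$ and $H=(I+G)^{-1}$. We have

$$\tau\dot\xi=-\xi+(I-G)p,\qquad H(I-G)=2H-I,\qquad\langle\xi,p\rangle\ge\|p\|^2,$$

where the last inequality is the first claim of Lemma 5. Therefore

$$\begin{aligned}\frac\tau2\frac d{dt}\,\xi^TH\xi&\le-\xi^TH\xi+2\xi^THp-\|p\|^2\\&=-(\xi-p)^TH(\xi-p)-p^T(I-H)p\\&\le-\frac{\|\xi-p\|^2+\|\Phi p\|^2}{1+L}.\end{aligned}$$

The last step uses $H\succeq I/(1+L)$ and $I-H\succeq G/(1+L)$.

Let $t_*$ be the time bound stated in part 2, and suppose that $\omega\ge\Lambda$ on $[0,t_*]$. Lemma 5, with $\gamma=(\Lambda-D)/\sqrt q$, then gives

$$\xi(t_*)^TH\xi(t_*)\le\|\xi(0)\|^2-\frac{(1-\delta)\gamma^2\,t_*}{\tau(1+L)}=0 .$$

Hence $u(t_*)=u'(t_*)$ and $\omega(t_*)\le D<\Lambda$, a contradiction. ∎
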